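\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\brouwer}{\textup{\textsc{2D-Brouwer}}\xspace}
\newcommand{\NOT}{\textup{\textsf{NOT}}\xspace}
\newcommand{\AND}{\textup{\textsf{AND}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\Thr}{\mathsf{Th}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\val}[1]{\mathbf{x}[#1]}
\newcommand{\gray}[1]{\langle #1\rangle}

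\title{A Short Proof of Tight Inapproximability\\ for Graphical Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Hollender, and Melissourgos showed that, in two-action graphical games, finding an $\eps$-Nash equilibrium is \ppad-complete for all constants $0<\eps<1/2$, and finding an $\eps$-well-supported Nash equilibrium is \ppad-complete for all constants $0<\eps<1$. We give a simpler proof of these tight results, including the exact well-supported threshold for each in-degree and the win-lose versions. All the lower bounds come from one game and one lemma about it. The original proof also relies on the hardness of \pcircuit, which was established through a high-dimensional Sperner problem. We prove that hardness in about a page from the two-dimensional discrete Brouwer problem, using a Gray code.
\end{abstract}

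\section{Introduction}

In a graphical game, as defined by Kearns, Littman, and Singh~\cite{KLS01}, the players sit on the vertices of a directed graph, and each cares only about her own action and those of her in-neighbours. When the in-degree and the number of actions are bounded, the payoff tables have constant size, however many players there are.

\paragraph{The complexity of approximate equilibria.}
Daskalakis, Goldberg, and Papadimitriou~\cite{DGP09} proved that equilibria of these games are \ppad-hard to find with exponentially small error. Chen, Deng, and Teng~\cite{CDT09} raised the error to an inverse polynomial, and Rubinstein~\cite{Rub18} raised it to a small constant. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM23} then found the exact thresholds for two-action games with payoffs in $[0,1]$, both for approximate Nash equilibria ($\eps$-NE) and for well-supported ones ($\eps$-WSNE). For constant $\eps>0$ their results are as follows.
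\begin{itemize}
\item With maximum in-degree $d\ge2$, finding an $\eps$-WSNE takes polynomial time if $\eps\ge 1-\frac{2}{2^d+1}$, and is \ppad-complete otherwise. For win-lose games it is \ppad-complete if $\eps<1-2^{1-d}$. In particular, every $\eps<1$ is hard for some $d$.
\item Finding an $\eps$-NE takes polynomial time if $\eps\ge1/2$, and is \ppad-complete otherwise, even for win-lose games.
\end{itemize}

Their proof, which is the simplest one that we know of, has two layers. The first is the hardness of the \pcircuit problem, imported from~\cite{DFHM22}. It starts from a high-dimensional Sperner problem~\cite{DSZ21}, writes the coordinates in unary, evaluates many copies of the labelling circuit, and sorts the results. The second layer consists of two separate reductions from \pcircuit, one for each notion of equilibrium. Together these use six gadgets, seven lemmas, and a Hoeffding estimate for each gate of the $\eps$-NE reduction. The two papers were later merged into~\cite{DFHM24}.

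\paragraph{Our Contribution.}
We prove all the statements listed above, and we simplify both layers.
\begin{itemize}
\item \emph{Two dimensions suffice} (Section~\ref{sec:circuit}). Unary coordinates require a narrow grid, and hardness on a narrow grid requires many dimensions. We show that $O(n)$ gates can expand a single node into an $n$-bit Gray code word that determines a number up to an error of one. This lets us reduce directly from the planar problem of Chen and Deng~\cite{CD09}, with seven copies of the colouring circuit and no sorting. Theirs is the only hardness result that we assume.
\item \emph{One game suffices} (Section~\ref{sec:game}). Every player tries to guess a bit that is determined by her in-neighbours. We read the value of a node from the \emph{payoffs} of its players, whereas~\cite{DFHM23} read it from their strategies. The purity condition of \pcircuit then holds in every strategy profile, and all other gate constraints follow from one union bound. Each lower bound is obtained by choosing parameters (Sections~\ref{sec:wsne} and~\ref{sec:ne}), and concentration is needed only once, in the form of Chebyshev's inequality.
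\end{itemize}
The two parts are independent. A reader who takes the hardness of \pcircuit as given, as~\cite{DFHM23} does, can skip Section~\ref{sec:circuit}.

\paragraph{Further Related Work.}
Several of our ingredients come from earlier work. Copying with \PURE gates, evaluating a circuit on the copies, and feeding the result back is the plan of~\cite{DFHM22}. Outvoting badly decoded sample points goes back to~\cite{DGP09}, and planar versions with at most two bad samples appear in~\cite{Meh18,DFS20}; those reductions decode by high-precision arithmetic, which \pcircuit does not offer. Gray code words with one undefined bit are used by Tsuiki~\cite{Tsu02} to represent real numbers and by Lenzen and Medina~\cite{LM16} to contain metastability. Producing such a word one bit at a time is the principle of folding analogue-to-digital converters. To our knowledge, the Gray code encoder made of \pcircuit gates, and the reduction that it gives, are new.

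In our game, the conjunction and disjunction used for \PURE, the reward $\lambda$, and the product inequality behind them are taken from the WSNE gadget of~\cite{DFHM23}. Replacing a player by the majority of a group, in order to pass from WSNE to NE, is due to Chen, Cheng, and Tang~\cite{CCT17}, and majorities also appear in~\cite{DFHM23}. The two upper bounds are essentially the arguments of~\cite{DFHM23}, included to make the account complete.

\section{Preliminaries}

\subsection{Graphical Games}

A two-action graphical game is given by a directed graph on the set of players, and by a table of rational payoffs $R_i(b;\mathbf a)\in[0,1]$ for each player $i$. Here $b\in\{0,1\}$ is her own action and $\mathbf a$ lists the actions of her in-neighbours. The game is \emph{win-lose} if every payoff is $0$ or $1$. In a strategy profile, the players choose independently, and player $i$ plays $b$ with probability $s_i(b)$. The \emph{advantage} of action $b$ for player $i$ is
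\[
\Delta_i(b):=\mathbb E_{\mathbf a}\bigl[R_i(b;\mathbf a)-R_i(1-b;\mathbf a)\bigr]=-\Delta_i(1-b).
\]

\paragraph{Approximate equilibria.}
By switching to action $b$, player $i$ gains $s_i(1-b)\,\Delta_i(b)$. The usual definitions therefore read as follows. A profile is
\begin{itemize}
\item an \emph{$\eps$-NE} if $s_i(1-b)\,\Delta_i(b)\le\eps$ for all $i$ and $b$;
\item an \emph{$\eps$-WSNE} if $\Delta_i(b)>\eps$ implies $s_i(b)=1$, for all $i$ and $b$.
\end{itemize}
For every $\eps>0$, finding an $\eps$-WSNE of a graphical game, and hence an $\eps$-NE, lies in \ppad~\cite{DGP09,DFP06}. So only hardness has to be shown in the completeness results below.

\subsection{The \pcircuit Problem}

An instance of \pcircuit~\cite{DFHM22} consists of nodes and gates. The nodes of a gate are distinct, every node is an output of exactly one gate, and cycles are permitted. The task is to give each node $v$ a value $\val v\in\{0,1,\bot\}$ subject to the constraints below. The values $0$ and $1$ are called \emph{pure}, and $b$ always denotes a pure value.
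\begin{itemize}
\item \NOT, with input $u$ and output $v$: if $\val u=b$, then $\val v=1-b$.
\item \AND, with inputs $u,v$ and output $w$: if both inputs are $1$, then $\val w=1$; if either input is $0$, then $\val w=0$.
\item \PURE, with input $u$ and outputs $v,w$: if $\val u=b$, then $\val v=\val w=b$. In addition, whatever the input, at least one output is pure.
\end{itemize}
We call the last requirement the \emph{purity condition}. Every other constraint is an \emph{implication}: pure values on certain inputs force a pure value on an output.

\subsection{The \brouwer Problem}

Let $n\ge1$ and $N=2^n-1$. An instance of \brouwer is a Boolean circuit computing a colouring $c:\{0,\dots,N\}^2\to\{0,1,2\}$. Points $p$ with $p_1=0$ have colour $1$, the other points with $p_2=0$ have colour $2$, and the remaining boundary points have colour $0$. The task is to find a unit square of the grid whose corners show all three colours.

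\begin{theorem}[\cite{CD09}]\label{thm:brouwer}
\brouwer is \ppad-complete.
\end{theorem}

We use the boundary colours only through the following two facts, for $i\in\{1,2\}$:
\begin{equation}\label{eq:boundary}
p_i=0\implies c(p)\ne0,\qquad\qquad p_i=N\implies c(p)\ne i.
\end{equation}

\section{Hardness of \pcircuit}\label{sec:circuit}

We reduce \brouwer to \pcircuit. All claims about the values of nodes refer to an arbitrary solution of the instance that we build.

\paragraph{Copies.}
To make $m$ \emph{copies} of a node, feed it into a chain of $m-1$ \PURE gates, in which the second output of each gate is the input of the next. The copies are the $m$ unused outputs. If the node is pure, then all copies equal it. In any case \emph{at most one copy is $\bot$}, because the other output of the same gate is then pure, and so is everything further down the chain.

\paragraph{Thresholds.}
A tree of \AND gates outputs $1$ if all its inputs are $1$, and $0$ if some input is $0$. De Morgan's law gives a disjunction with the dual property. Let $\Thr_t$ be the disjunction, over all sets of $t$ inputs, of their conjunction. It outputs $1$ if at least $t$ inputs are $1$, and it outputs $0$ if fewer than $t$ inputs differ from $0$. We apply it only to three or seven inputs, so it has constant size.

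\paragraph{The encoder.}
The reflected Gray code assigns a number $\gray\alpha\in\{0,\dots,2^m-1\}$ to each word $\alpha\in\{0,1\}^m$. The empty word gets $0$, and
\[
\gray{0\alpha}=\gray\alpha,\qquad\qquad \gray{1\alpha}=2^{m+1}-1-\gray\alpha .
\]
Thus $00\cdots0$ gets the smallest number and $10\cdots0$ gets the largest. A \emph{completion} of a word over $\{0,1,\bot\}$ is obtained by replacing each $\bot$ with a bit.

The \emph{encoder} has an input node $y_0$ and output nodes $g_1,\dots,g_n$. For $j=1,\dots,n$, it makes three copies of $y_{j-1}$ and computes from them
\[
g_j:=\Thr_2\quad\text{(majority)},\qquad\qquad y_j:=\Thr_1\wedge\neg\Thr_3\quad\text{(not all equal)}.
\]

\begin{lemma}\label{lem:encoder}
The word $\val{g_1}\cdots\val{g_n}$ contains at most one $\bot$, and the numbers of its completions differ by at most $1$. If $\val{y_0}=b$, then the word is pure and its number is $bN$.
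\end{lemma}

\begin{proof}
If $\val{y_{j-1}}=b$, then all three copies equal $b$, so $\val{g_j}=b$ and $\val{y_j}=0$. By induction,
\begin{equation}\label{eq:tail}
\val{y_{j-1}}=b\implies \val{g_j}\cdots\val{g_n}=b\,0\cdots0 .
\end{equation}
The case $j=1$ is the last claim of the lemma.

Now suppose that the word contains a $\bot$, and let $g_j$ be the first such output. Two of the three copies of $y_{j-1}$ are pure. They must disagree, since otherwise their value would be forced on $g_j$. Hence $\Thr_1$ outputs $1$ and $\Thr_3$ outputs $0$, so $\val{y_j}=1$. By~\eqref{eq:tail}, the word is $\alpha\bot\beta$, where $\alpha$ is pure and $\beta=10\cdots0$ has length $m=n-j$ (it is empty if $m=0$). As $\gray\beta=2^m-1$, we have $\gray{0\beta}=2^m-1$ and $\gray{1\beta}=2^m$. Prepending the same bit to two words of equal length preserves the distance between their numbers, so $\gray{\alpha0\beta}$ and $\gray{\alpha1\beta}$ also differ by $1$.
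\end{proof}

\paragraph{The reduction.}
Given $c$, construct an acyclic circuit $D$ of \NOT and \AND gates that takes two $n$-bit words $\alpha_1,\alpha_2$ and has two outputs. Output $i\in\{1,2\}$ says whether the point $(\gray{\alpha_1},\gray{\alpha_2})$ has colour $i$. The \pcircuit instance is the following loop.
\begin{enumerate}
\item Take two encoders, one for each coordinate, and make seven copies of each of their $2n$ outputs.
\item For $t=1,\dots,7$, feed the $t$-th copies into a separate instance of $D$.
\item For $i=1,2$, apply $\Thr_3$ to the seven $i$-th outputs. The resulting node $z_i$ is the input node of encoder $i$.
\end{enumerate}
This takes polynomial time, and every node is an output of exactly one gate.

Call an instance of $D$ \emph{good} if all its inputs are pure. A good instance reads a point of the grid, and the gate constraints force it to report correctly on the colour of that point.

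\begin{lemma}\label{lem:square}
The points read by the good instances are corners of a common unit square, and they show all three colours.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:encoder}, at most two of the $2n$ encoder outputs are $\bot$. Each has at most one copy equal to $\bot$, so at least five instances are good. Every good instance reads completions of the two encoder words, so by the same lemma their points lie in a common unit square.

Suppose that three good instances see the same colour $i\in\{1,2\}$. Then $\val{z_i}=1$, so their points have $p_i=N$, contradicting~\eqref{eq:boundary}. Hence at most four good instances see colour $1$ or $2$, and some good instance sees colour $0$.

Suppose that no good instance sees colour $i\in\{1,2\}$. Then at most two of the seven $i$-th outputs differ from $0$, so $\val{z_i}=0$. The point of colour $0$ that we just found then has $p_i=0$, again contradicting~\eqref{eq:boundary}.
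\end{proof}

Every solution therefore yields a solution of the \brouwer instance in polynomial time. With Theorem~\ref{thm:brouwer}, this reproves the hardness theorem of~\cite{DFHM22}.

\begin{theorem}\label{thm:circuit}
\pcircuit is \ppad-hard.
\end{theorem}

\section{The Guessing Game}\label{sec:game}

The game has three constant parameters: an integer $d\ge2$, an odd integer $k\ge1$, and a reward $\lambda\in\{1,\lambda_d\}$, where $\lambda_d:=1-\frac{2}{2^d+1}$. The choice $\lambda=\lambda_d$ is needed only for the exact threshold at in-degree $d$. Put
\begin{equation}\label{eq:theta}
\theta:=1-\frac{1+\lambda}{2^d}=
\begin{cases}
1-2^{1-d}&\text{if }\lambda=1,\\
\lambda_d&\text{if }\lambda=\lambda_d.
\end{cases}
\end{equation}
In both cases $0<\theta\le\lambda\le1$.

\paragraph{The construction.}
Given a \pcircuit instance, we create for each node $u$ a team of $d$ disjoint blocks of $k$ players. The majority action of block $j$ is the \emph{signal} $M_{u,j}\in\{0,1\}$. Each node also has a \emph{target} bit, defined by the gate of which it is an output.
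\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|l}
Gate & Inputs & Outputs & Targets\\ \hline
\NOT & $u$ & $v$ & $T_v=\neg M_{u,1}$\\
\AND & $u,v$ & $w$ & $T_w=M_{u,1}\wedge M_{v,1}$\\
\PURE & $u$ & $v,w$ & $T_v=M_{u,1}\wedge\dots\wedge M_{u,d}$, \quad $T_w=M_{u,1}\vee\dots\vee M_{u,d}$
\end{tabular}
\end{center}
A player's action is her guess of the target of her node. A wrong guess pays $0$. A right guess pays $1$, except that at a \PURE gate a right guess of $T_v=1$ or of $T_w=0$ pays $\lambda$.

Each target reads at most $d$ signals, all from other teams. So the game has in-degree at most $dk$ and can be written down in polynomial time. It is win-lose when $\lambda=1$.

\paragraph{The decoding.}
Fix any strategy profile. All players in the team of $v$ have the same advantages, which we denote by $\Delta_v(b)$. Define
\[
\val v:=\begin{cases} b&\text{if }\Delta_v(b)\ge\theta,\\ \bot&\text{if neither action has advantage at least }\theta.\end{cases}
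\]
This is well defined because $\theta>0$, and it can be computed in polynomial time.

\begin{lemma}\label{lem:game}
Let $\eta:=(\lambda-\theta)/(2d)$. Suppose that whenever $\val u=b$, each signal of $u$ differs from $b$ with probability at most $\eta$. Then $\bx$ is a solution of the \pcircuit instance.
\end{lemma}

\begin{proof}
\emph{Implications.} Suppose that the pure values of certain inputs of a gate force the value $b$ on its output $z$. By the table, $T_z=b$ whenever the signals that $T_z$ reads from those inputs agree with those values. There are at most $d$ such signals, so $\Pr[T_z\ne b]\le d\eta$. A right guess pays between $\lambda$ and $1$, and therefore
\[
\Delta_z(b)\ge\lambda(1-d\eta)-d\eta\ge\lambda-2d\eta=\theta .
\]
Hence $\val z=b$.

\emph{Purity.} Consider a \PURE gate with input $u$ and outputs $v,w$. Let $P:=\Pr[T_v=1]$ and $Q:=\Pr[T_w=0]$. The signals of $u$ come from disjoint blocks, so they are independent, and
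\[
PQ=\prod_{j=1}^d\Pr[M_{u,j}=1]\,\Pr[M_{u,j}=0]\le4^{-d}.
\]
So one of $P$ and $Q$ is at most $2^{-d}$. Since $\Delta_v(0)=1-(1+\lambda)P$ and $\Delta_w(1)=1-(1+\lambda)Q$, it follows from~\eqref{eq:theta} that $\val v=0$ or $\val w=1$.
\end{proof}

\section{Well-Supported Nash Equilibria}\label{sec:wsne}

\paragraph{The upper bound.}
Start with all players mixing uniformly. As long as some player who is still mixing has an action with advantage greater than $\lambda_d$, switch her permanently to that action.

\begin{theorem}
In two-action graphical games of maximum in-degree $d$, this procedure finds a $\bigl(1-\frac2{2^d+1}\bigr)$-WSNE in polynomial time.
\end{theorem}

\begin{proof}
Each player is switched at most once, and those still mixing at the end satisfy the $\lambda_d$-WSNE condition. Suppose that player $i$ was switched to $b$. At that moment, $\Delta_i(b)$ was the uniform average of $R_i(b;\mathbf a)-R_i(1-b;\mathbf a)$ over the at most $2^d$ profiles $\mathbf a$ of positive probability. Each term is at most $1$. If one were below $-\lambda_d$, the average would be below $1-(1+\lambda_d)/2^d=\lambda_d$, and she would not have been switched. So all terms are at least $-\lambda_d$. Supports only shrink, so $\Delta_i(1-b)\le\lambda_d$ at the end, as required.
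\end{proof}

\paragraph{The lower bound.}
Take the guessing game with $k=1$, which has in-degree at most $d$, and consider an $\eps$-WSNE with $\eps<\theta$. If $\val u=b$, then $\Delta_u(b)>\eps$, so the whole team of $u$ plays $b$ with probability $1$, and its signals never differ from $b$. By Lemma~\ref{lem:game}, $\bx$ solves the \pcircuit instance. Theorem~\ref{thm:circuit} and the two cases of~\eqref{eq:theta} give the following.

\begin{theorem}\label{thm:wsne}
Let $d\ge2$ and $\eps>0$ be constants. In two-action graphical games of maximum in-degree $d$, finding an $\eps$-WSNE is \ppad-complete if $\eps<1-\frac2{2^d+1}$. If $\eps<1-2^{1-d}$, it is \ppad-complete even for win-lose games.
\end{theorem}

Both bounds tend to $1$ as $d$ grows.

\begin{corollary}
Finding an $\eps$-WSNE of a two-action win-lose graphical game is \ppad-complete for every constant $\eps\in(0,1)$.
\end{corollary}

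\section{Approximate Nash Equilibria}\label{sec:ne}

\paragraph{The upper bound.}
No computation is needed to reach $\eps=1/2$.

\begin{theorem}
In every two-action graphical game, the uniform profile is a $1/2$-NE.
\end{theorem}

\begin{proof}
For all $i$ and $b$ we have $s_i(1-b)=1/2$ and $\Delta_i(b)\le1$.
\end{proof}

\paragraph{The lower bound.}
Fix $\eps\in(0,1/2)$. Take the guessing game with $\lambda=1$, and with $d$ so large that $\theta=1-2^{1-d}>2\eps$. Then $\gamma:=1/2-\eps/\theta$ and $\eta=2^{-d}/d$ are positive constants. Choose an odd $k\ge1/(4\gamma^2\eta)$.

Consider an $\eps$-NE, and a node $u$ with $\val u=b$. Since $\Delta_u(b)\ge\theta$, each player of its team plays $1-b$ with probability at most $\eps/\theta=1/2-\gamma$. In any one block, the number $X$ of players who do so has mean at most $(1/2-\gamma)k$ and variance at most $k/4$. By Chebyshev's inequality, the signal of that block differs from $b$ with probability
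\[
\Pr[X>k/2]\le\frac{k/4}{(\gamma k)^2}\le\eta .
\]
By Lemma~\ref{lem:game}, $\bx$ solves the \pcircuit instance, and Theorem~\ref{thm:circuit} gives the result.

\begin{theorem}\label{thm:ne}
Finding an $\eps$-NE of a two-action graphical game is \ppad-complete for every constant $\eps\in(0,1/2)$, even for win-lose games whose in-degree is bounded by a constant depending only on $\eps$.
\end{theorem}

\section{Conclusions}

The thresholds of~\cite{DFHM23} follow from \brouwer by three short lemmas. As in that paper, the lower bounds carry over to more than two actions: duplicate an action, and note that merging the duplicates again preserves both notions of equilibrium. The hard games can also be given bounded total degree. It suffices to write $D$ with bounded fan-out, since every node is then read by a bounded number of gates.

We have not optimized the constant degree in Theorem~\ref{thm:ne}, and it grows faster as $\eps\to1/2$ than the degree of the construction in~\cite{DFHM23}. Neither proof determines the exact threshold for $\eps$-NE at a given in-degree, and it would be interesting to have a counterpart of Theorem~\ref{thm:wsne} for that notion.

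\end{document}
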